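# The blackfold effective theory to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the effective theory of thin neutral black $p$-branes from the Einstein equations at every order in the thickness. The branes may be time-dependent, inhomogeneous and bent, and self-force is included. Every smooth solution of the blackfold equations with compact spatial sections extends to a matched asymptotic expansion that solves the vacuum equations to any order and is smooth across the future horizon. The only constraints that arise are corrected fluid and elastic equations and an equation for transverse spin. We also compute the leading damping rate of elastic waves in every dimension, and find that these waves can spin up the brane.

## 1 Introduction

A black $p$-brane that is thin compared with every other length scale behaves as a fluid living on an elastic worldvolume [1]. In spacetime dimension $D=n+p+3$, its thickness $r_0$, velocity $u^a$ and embedding obey

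$$
D_aT^{ab}=0,\qquad T^{ab}K_{ab}{}^i=0,\qquad T^{ab}=\frac{\Omega_{(n+1)}r_0^n}{16\pi G}\left(nu^au^b-\gamma^{ab}\right),\tag{1.1}
$$

where $\gamma_{ab}$ is the induced metric and $K_{ab}{}^i$ the extrinsic curvature. Camps and Emparan [2], building on [3,4], derived these equations from gravity and constructed a metric with a regular horizon to first order in derivatives.

At that order, intrinsic and extrinsic perturbations decouple and only monopoles and dipoles of the transverse sphere appear. At higher orders all the perturbations couple, arbitrary multipoles are excited, and the brane feels its own field. To justify the effective theory there, one must

1. find all the constraints that the Einstein equations impose at each order;
2. show that these constraints can be solved;
3. construct the near-zone and far-zone metrics, and prove that the horizon stays regular.

We do this for all $n,p\ge1$.

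Several parts of the problem have been treated before. For a flat worldvolume and an undeformed sphere, the AdS/Ricci-flat map [5] gives the second-order metric and relates higher orders to the fluid/gravity expansion [6]. Second-order effective actions for stationary bent branes, with elastic coefficients measured in the first-order metric, were developed in [7,8]. The leading constraints in supergravity were derived in [9]. The statement that solutions of the effective equations correspond to regular gravitational solutions is known as the blackfold conjecture [10]. Our theorem proves that such solutions exist, as asymptotic expansions, for neutral branes.

The closest all-orders result is for $p=0$, $D=4$. Hintz [11] constructed formal solutions describing a small Kerr black hole on a timelike geodesic. We take from that work the strategy of alternating near-zone and far-zone corrections, and of removing obstructions by varying the black hole parameters. For branes we need a solution of the near-zone problem in every codimension. The parameter corrections also obey partial differential equations, whose initial value problem is ill-posed because the effective sound speed is imaginary.

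Section 2 states the theorem. Section 3 identifies the constraints, section 4 solves the linear problems in the two zones, and sections 5 and 6 complete the proof. Section 7 computes the damping of elastic waves.

## 2 Set up

### 2.1 Statement of the result

Write $E(g)=\mathrm{Ein}(g)+\Lambda g$. Let $(M,\bar g)$ be a smooth, connected, globally hyperbolic solution of $E(\bar g)=0$ with non-compact Cauchy surfaces, and let $t$ be a Cauchy temporal function. Let $\mathcal W$ be a properly embedded timelike submanifold of dimension $p+1$ whose sections $t=\text{const}$ are compact. It carries smooth fields $r_0>0$ and $u^a$. The physical thickness will be $\epsilon r_0$.

Near $\mathcal W$ we use Fermi coordinates $(\sigma^a,y^i)$, with $r=|y|$. Outside a tube we extend $r$ as a smooth positive function. The cutoff $\chi$ is supported in the tube and equals one near $\mathcal W$. The symbol $\tilde O(\epsilon^k)$ allows powers of $\log\epsilon$.

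**Theorem.** *Suppose that (1.1) holds. Fix $T>0$, and fix $c>0$ smaller than the minimum of $r_0$ on $|t|\le T+1$. For every $J$ there is a family $g_\epsilon$ on $\{|t|\le T,\ r\ge c\epsilon\}$ such that, on each compact subset of $M$ and for small $\epsilon$:*

1. *$g_\epsilon$ is a smooth Lorentzian metric. The tensor $E(g_\epsilon)$ and its first $J$ derivatives are $O(\epsilon^J)$, uniformly down to $r=c\epsilon$.*
2. *Uniformly,*
$$
g_\epsilon=\bar g+\chi\left(\frac{\epsilon r_0}{r}\right)^n(dr-u_ad\sigma^a)^2+\tilde O(\epsilon).\tag{2.1}
$$
*Away from $\mathcal W$, the metric equals $\bar g+\tilde O(\epsilon^n)$ up to a diffeomorphism.*
3. *The future horizon of the brane persists as a smooth hypersurface $r=\epsilon r_0+\tilde O(\epsilon^2)$, which is null up to $O(\epsilon^J)$.*

*Increasing $J$ only adds terms of higher order. Conversely, if an expansion of the form (2.1), in the class defined in section 2.3, solves the Einstein equations, then (1.1) holds.*

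The hypotheses cover black rings and black odd-spheres [12]. They also cover the short-time evolution of any analytic initial data for (1.1) on a closed surface in an analytic background of this kind.

### 2.2 Adapted coordinates

We will correct the data $\Phi=(\hat g,X,r_0,u)$, starting from $\Phi_0=(\bar g,\mathcal W,r_0,u)$. Here $X$ is the embedding. The smooth metric $\hat g$ is an effective background, which absorbs the regular part of the brane's own field, as in [13].

We always pull back by a diffeomorphism that takes the Fermi coordinates of $(\bar g,\mathcal W)$ to those of $(\hat g,X)$. It is chosen to depend smoothly on $\Phi$, and to be the identity for $\Phi=\Phi_0$ and outside a tube. The brane then stays at $y=0$. Set

$$
G_0[\Phi]=\hat g+\chi\left(\frac{\epsilon r_0}{r}\right)^n(dr-u_ad\sigma^a)^2.\tag{2.2}
$$

### 2.3 Two-scale expansions

Define $x^i=y^i/\epsilon$, $\rho=r/\epsilon$ and $\zeta=1/\rho\in[0,1/c]$. Following [11,14], we treat $r$ and $\zeta$ as independent variables, with $\epsilon=r\zeta$. The near zone is the face $r=0$ and the far zone is the face $\zeta=0$.

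Let $\mathcal F$ consist of the functions with an asymptotic expansion $\sum_{j\ge0}\epsilon^ja_j$ such that:

- each $a_j$ is a polynomial in $\log r$ and $\log\zeta$, with coefficients smooth in $(\sigma,y/r,r,\zeta)$ up to both faces;
- each Taylor coefficient at $r=0$ contains finitely many spherical harmonics;
- the expansion can be differentiated with $\partial_a$ and $r\partial_i$ at fixed $\epsilon$.

Away from $\mathcal W$ these are ordinary expansions in $\epsilon$ and $\log\epsilon$. A tensor belongs to $\mathcal F$ if its components in the coordinates $(\sigma,y)$ do.

The ring $\mathcal F$ is preserved by $\partial_a$ and $r\partial_i$. It contains the inverse of any metric $g\in G_0+\epsilon\mathcal F$. For such metrics, therefore,

$$
\mathcal E(g):=r^2E(g)\in\mathcal F.
$$

Every worldvolume derivative in $\mathcal E$ comes with a factor of $r$.

At $r=0$, in the rest frame at a point of $\mathcal W$, the metric (2.2) becomes the black brane in ingoing coordinates,

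$$
g_B=-f\,dv^2+2\,dv\,d\rho+dz^\alpha dz^\alpha+\rho^2d\Omega^2_{(n+1)},\qquad f=1-\frac{r_0^n}{\rho^n}.\tag{2.3}
$$

A *near-zone tensor* is a tensor on (2.3) that is independent of $v$ and $z$, is smooth for $\rho\ge c$, and contains finitely many harmonics. We call it $\tilde O(\rho^m)$ if its Cartesian components are $\rho^m$ times polynomials in $\log\rho$ with coefficients smooth in $1/\rho$. A family of such tensors over $\mathcal W$ is extended to the tube using the normal connection and multiplied by $\chi$.

Let $L$ be the linearization of $\mathrm{Ein}$ at $g_B$, and let $\bar L$ be the linearization of $E$ at $\bar g$. Take $k\ge1$, a near-zone tensor $h=\tilde O(\rho^m)$ with $m\le0$, and a tensor $H\in r\mathcal F$ independent of $\epsilon$. Counting powers gives

$$
\mathcal E(g+\epsilon^kh)\in\mathcal E(g)+\epsilon^k\rho^2Lh+\epsilon^kr\zeta^{-m}\mathcal F,\tag{2.4}
$$

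$$
\mathcal E(g+\epsilon^kH)\in\mathcal E(g)+\epsilon^kr^2\bar LH+\epsilon^{k+1}\mathcal F.\tag{2.5}
$$

By the Bianchi identity, the leading coefficient of $E(g)$ at either face is conserved, with respect to $g_B$ or $\bar g$ respectively. This coefficient may be a polynomial in $\log\epsilon$. We treat each power separately and suppress it in the notation.

## 3 Blackfold equations

For a conserved near-zone tensor $\mathsf E=\tilde O(\rho^{-2})$, define the fluxes

$$
Q_\xi(\mathsf E)=\lim_{\rho\to\infty}\oint\mathsf E^\rho{}_\nu\,\xi^\nu\,\rho^{n+1}d\Omega,\qquad \xi=\partial_a,\quad\partial_i,\quad x_{[i}\partial_{j]}.\tag{3.1}
$$

We denote them by $Q_a$, $Q_i$ and $Q_{ij}$.

The first and last vectors are Killing, so their fluxes are independent of $\rho$ and need no growth condition. For $\xi=\partial_i$ we have $\mathcal L_\xi g_B=O(\rho^{-n-1})$. The $\rho$-derivative of the integral is then $\tilde O(\rho^{-2})$, so the limit exists.

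**Lemma 1.** *If $h=\tilde O(\rho^0)$, all the fluxes of $Lh$ vanish. The fluxes $Q_a$ and $Q_{ij}$ of $Lh$ vanish for any growth of $h$.*

*Proof.* For Killing $\xi$, the current $(Lh)^\mu{}_\nu\xi^\nu$ is the divergence of a two-form [15]. This two-form is independent of $v$ and $z$, so the radial component of the current integrates to zero on the sphere.

For $\xi=\partial_i$, apply the same argument in flat space. The two linearized operators differ on $h$ by $\tilde O(\rho^{-n-2})$, which does not contribute to (3.1). ∎

Now take arbitrary data $\Phi$, with no field equations imposed. The difference $\mathcal E(G_0)-r^2E(\hat g)$ is divisible by $\zeta^n$, contains no logarithms, and vanishes at $r=0$. Hence

$$
\mathcal E(G_0[\Phi])\in r^2E(\hat g)+\epsilon\rho^2\mathsf E_1+r^2\zeta^n\mathcal F,\qquad\mathsf E_1=O(\rho^{-n-1}).\tag{3.2}
$$

The conserved tensor $\mathsf E_1$ is linear in $\partial_ar_0$, $D_au_b$ and $K_{ab}{}^i$. Put

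$$
\mathcal B[\Phi]=\left(D_aT^{ab},\ T^{ab}K_{ab}{}^i\right).
$$

The next lemma is the derivation of [2,4], expressed in terms of fluxes.

**Lemma 2.** *$(Q_a,Q_i)(\mathsf E_1)=-8\pi G\,\mathcal B[\Phi]$, and $Q_{ij}(\mathsf E_1)=0$.*

*Proof.* Only the first-derivative data enter, so we may take $\hat g$ flat. Terms nonlinear in $r_0^n$ fall off too fast to contribute to $Q_a$ or $Q_i$. It therefore suffices to consider the linearized field $(r_0/r)^n(dr-u_ad\sigma^a)^2$.

For a uniform brane, this field is gauge equivalent to the harmonic-gauge field of the source $T^{\mu\nu}\delta^{(n+2)}(y)$. In general its linearized Einstein tensor, as a distribution, is the sum of three terms:

- $8\pi G\,T^{\mu\nu}\delta^{(n+2)}(y)$;
- the term of degree $-n-1$ in $\mathsf E_1$;
- less singular terms.

The last two are locally integrable and, by homogeneity, contain no further delta functions. The total divergence vanishes. Its delta-function part equates the flux of $\mathsf E_1$ with $-8\pi G\nabla_\mu T^{\mu\nu}$. The tangential and normal projections of $\nabla_\mu T^{\mu\nu}$ are $\mathcal B$.

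Finally, the first-derivative data are scalars and vectors of $O(n+2)$. No two-form $Q_{ij}$ can depend linearly on them. ∎

The converse in the theorem follows. At first order, a solution in $G_0[\Phi_0]+\epsilon\mathcal F$ gives $\mathsf E_1+Lh=0$ with $h=\tilde O(\rho^0)$. Lemmas 1 and 2 then imply $\mathcal B[\Phi_0]=0$.

At higher orders we need the linearization $\mathcal B'$ of $\mathcal B$ at $\Phi_0$, with respect to $r_0$, $u$ and normal displacements of $X$.

**Lemma 3.** *On any compact time interval, $\mathcal B'\,\delta\Phi=F$ has a smooth solution for every smooth $F$.*

The proof is in appendix B.

## 4 Perturbed metric solution

### 4.1 Near zone

We now show that the fluxes are the only obstructions.

**Proposition 4.** *Let $m$ be an integer with $1-n\le m\le0$. Let $\mathsf E=\tilde O(\rho^{m-2})$ be a conserved near-zone tensor whose fluxes all vanish. Then $Lh=\mathsf E$ has a solution $h=\tilde O(\rho^m)$, smooth across the future horizon and depending linearly on $\mathsf E$.*

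*Proof.* Set $r_0=1$, $N=n+1$ and $\lambda=\ell(\ell+n)$. Indices $A,B$ run over $(v,\rho)$, and $I,J$ over the sphere, whose unit metric has derivative $\hat\nabla$. Write the equation as $\delta R_{\mu\nu}=\mathsf s_{\mu\nu}$. Decompose it into scalar harmonics $Y$, transverse vector harmonics $V_I$ and transverse traceless harmonics $T_{IJ}$ [16].

By Lemma 1, subtracting $Lh$ for any $h=\tilde O(\rho^m)$ preserves the hypotheses. We can therefore remove the components of the source in turn. We use two facts about linear radial equations.

**(a)** Consider two first-order equations with smooth sources. Suppose one is regular, and the other has the form $fw'+bw=\dots$ with $b(1)>0$. Then there is one smooth solution for each value at $\rho=1$ of the unknown in the regular equation. This follows by integrating both equations from $\rho=1$, which gives a Volterra system.

**(b)** Suppose infinity is a regular singular point with integer exponents. By the Frobenius method, sources in our class give solutions that are $\tilde O(\rho^j)$ for some $j$.

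**Scalar-field and gauge-field sectors.** The components $h_{\alpha\beta}$ obey the scalar wave equation on the Schwarzschild–Tangherlini factor. We solve for them first, since their trace sources that factor. The components with one index $\alpha$ obey Maxwell equations.

These sectors, and the vector and tensor perturbations of the Schwarzschild–Tangherlini factor, reduce to

$$
\text{I}:\quad\rho^{-d}(\rho^dfb')'-\frac{\kappa}{\rho^2}\,b=j,\qquad\qquad\text{II}:\quad\rho^{-d}\nabla_B(\rho^dF^{BA})-\frac{\kappa}{\rho^2}\,a^A=j^A,
$$

where $F=da$. The cases are as follows.

| Perturbation | Type | $d$ | $\kappa$ |
|---|---|---|---|
| $h_{\alpha\beta}=bY$ | I | $N$ | $\lambda$ |
| $h_{IJ}=\rho^2b\,T_{IJ}$ | I | $N$ | $\lambda$ |
| $h_{\alpha I}=bV_I$ | I | $N-2$ | $(\ell+1)(\ell+n-1)$ |
| $h_{\alpha A}=a_AY$ | II | $N$ | $\lambda$ |
| $h_{AI}=\rho^2a_AV_I$ | II | $N+2$ | $(\ell-1)(\ell+N)$ |

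In type II with $\kappa>0$, the remaining angular equation follows from conservation. Put $b=a_\rho$. The $\rho$ component gives $a_v=-fb-\rho^2j^\rho/\kappa$. The $v$ component then becomes

$$
\rho^{-d}\big(\rho^d(fb)'\big)'-\frac{\kappa}{\rho^2}\,b=j^v-\frac{\rho^{-d}}{\kappa}\big(\rho^d(\rho^2j^\rho)'\big)'.\tag{4.1}
$$

Facts (a) and (b) apply to type I and to (4.1). In every row of the table, the exponents of the Cartesian components at infinity are $\ell$ and $-\ell-n$. Since $-\ell-n<m$, a smooth solution is $\tilde O(\rho^m)$ apart from a multiple of the solution with exponent $\ell$.

Consider the smooth homogeneous solution with $b(1)=1$. Integrating outwards shows that $b$ in type I, or $fb$ in (4.1), is positive and nondecreasing for $\rho>1$. This solution therefore has exponent $\ell$. Subtracting a multiple of it removes the unwanted term.

In type II with $\kappa=0$, the $\rho$ component requires $j^\rho=0$. This is the condition $Q_\alpha=0$ in the fourth row and $Q_{ij}=0$ in the fifth. Set $a_\rho=0$ and integrate $(\rho^da_v')'=-\rho^dj^v$ twice. The additive constant can be chosen to give the required falloff.

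Only the scalar-type perturbations of the Schwarzschild–Tangherlini factor remain.

**Monopole.** Take $h=(\rho^{-n}\delta M-2f\psi)\,dv^2+2\psi\,dv\,d\rho$. Then

$$
\delta G^\rho{}_v=0,\qquad\delta G_{\rho\rho}=\frac N\rho\,\psi',\qquad\delta G^v{}_v=-\frac{N}{2\rho^N}\,\delta M'.
$$

The first equation is consistent because $Q_v=0$. The other two integrate to $\psi=\tilde O(\rho^m)$ and $\delta M=\tilde O(\rho^{m+n})$. The angular equation follows from conservation.

**Multipoles $\ell\ge1$.** Take

$$
h=Y\left(h_{AB}\,dx^Adx^B+\rho^2C\,d\Omega^2\right).
$$

The functions $U=h_{\rho\rho}$, $w=h^\rho{}_v$ and $\tau=h^A{}_A$ parametrize $h_{AB}$ smoothly, also at the horizon. Two of the equations are algebraic:

$$
2\rho^2\delta R^\rho{}_v=\lambda wY,\qquad 2\,\delta R_{\langle IJ\rangle}=-\big(\tau+(n-1)C\big)\hat\nabla_{\langle I}\hat\nabla_{J\rangle}Y.\tag{4.2}
$$

Angular brackets denote the traceless part, which is absent for $\ell=1$. We use (4.2) to remove these components of the source. Conservation then gives $\mathsf s_{vI}=0$.

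For the remaining source, set $w=0$ and $\tau=-(n-1)C$. Define

$$
\phi=\rho^{-n},\qquad\vartheta=\rho\partial_\rho,\qquad Z=fU-NC.
$$

Write $4\rho\,\delta R_{\rho I}=\Sigma_1\hat\nabla_IY$, $4\rho^2\delta G^\rho{}_\rho=\Sigma_2Y$ and $2\rho^2\delta R_{\rho\rho}=\Sigma_3Y$. Appendix A gives

$$
\begin{aligned}
\Sigma_1&=(\vartheta+n-1)Z+n\phi U,\\
\Sigma_2&=n\phi\,\vartheta(fU)-(n+f)\vartheta Z+(\lambda-nN)Z,\\
\Sigma_3&=\lambda U-N\vartheta(\vartheta+n)C.
\end{aligned}\tag{4.3}
$$

Consequently

$$
\Sigma_2+(n+f)\Sigma_1=n\phi\big[f\vartheta U+(2n\phi+Nf)U\big]+\Delta Z,\qquad\Delta=\lambda-N-(n-1)\phi.\tag{4.4}
$$

Prescribing $\Sigma_1$ and $\Sigma_2$ gives a system of type (a) for $(Z,U)$. In the variables $(U,Z/\phi)$ it is of type (b), with exponents $\ell$ and $-\ell-n$. Choose a smooth solution.

This solution satisfies all the other equations. Indeed, the residual $\mathsf e=Lh-\mathsf E$ is conserved, and its components $\mathsf e_{AI}$, $\mathsf e_{\langle IJ\rangle}$, $\mathsf e^\rho{}_v$ and $\mathsf e^\rho{}_\rho$ vanish. Angular conservation gives $\mathsf e^I{}_I=0$. Radial conservation then gives $f'\mathsf e_{\rho\rho}=0$, and so $\mathsf e=0$. In particular, all three $\Sigma$'s are $\tilde O(\rho^m)$.

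It remains to control the growth. Let $\rho^j$ be the highest power in $U$ and $C$, and suppose $j>m$. The terms of this degree solve (4.3) with $\phi=0$, $f=1$ and no sources. Since $j\ne1-n$, the first equation gives $U=NC$ at this degree. The third then gives $j=\ell$, with no logarithm.

For $\ell\ge2$ we have $\Delta>0$ on $\rho\ge1$. By (4.4), the smooth homogeneous solution with $U(1)=1$ has $Z(1)<0$. It obeys

$$
\vartheta(\rho^{n-1}Z)=-n\phi\rho^{n-1}U,\qquad\vartheta(\rho^Nf^2U)=-\frac{\rho^Nf\Delta}{n\phi}\,Z.
$$

Thus $Z$ stays negative and $\rho^Nf^2U$ increases. This excludes the exponent $-\ell-n$, so the solution grows like $\rho^\ell$. Subtracting a multiple of it removes the term with $j=\ell$.

For $\ell=1$, write $C=c_1\rho+\tilde O(\rho^0)$ and $U=Nc_1\rho+\tilde O(\rho^0)$. The flux along $\xi=\nabla(\rho Y)$ is, by (4.4),

$$
Q_\xi=\frac14\lim_{\rho\to\infty}\rho^{n-1}(\Sigma_2+Nf\Sigma_1)\oint Y^2=\frac{nN(n+2)}{4}\,c_1\oint Y^2.
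$$

Hence $Q_i=0$ forces $c_1=0$, and no power above $\rho^m$ remains. ∎

Averaging over $O(p)\times O(n+2)$ makes the solution map equivariant. It can then be applied in the rest frame at each point of $\mathcal W$, and the result is smooth in $\sigma$.

We will also need the homogeneous solution in the last row of the table with $\ell=1$:

$$
h_S=2\rho^{-n-2}\,dv\;S_{ij}x^idx^j,\qquad S_{ij}=-S_{ji}.\tag{4.5}
$$

It describes slow rotation of the transverse sphere.

### 4.2 Far zone

We use the following result of Hintz [17, Theorem 3.4 and Remark 1.2]. On a connected, globally hyperbolic solution of $E(\bar g)=0$ with non-compact Cauchy surfaces, $\bar LH=F$ has a smooth solution for every smooth conserved $F$.

**Proposition 5.** *Let $F\in r^{-1}\mathcal F$ be independent of $\epsilon$ and conserved away from $\mathcal W$. Then $F=\bar L(H_{\rm s}+H_{\rm r})$ away from $\mathcal W$, where $H_{\rm s}\in r\mathcal F$ and $H_{\rm r}$ is smooth across $\mathcal W$.*

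*Proof.* Let $\bar H$ be the trace reverse of $H$, and let $V_\nu=\nabla^\mu\bar H_{\mu\nu}$. Then

$$
-2\bar LH=P\bar H-2\nabla_{(\mu}V_{\nu)}+\bar g_{\mu\nu}\nabla\!\cdot\! V,\qquad P=\Box+2\,\mathrm{Riem}.\tag{4.6}
$$

The operator $P$ is the transverse Laplacian $\Delta_y$ plus terms that lower the degree in $r$ by at most one. For a polynomial $q$,

$$
\Delta_y\big(r^jY\,q(\log r)\big)=r^{j-2}Y\,\big[(\partial+j-\ell)(\partial+j+\ell+n)q\big](\log r).
$$

We can therefore solve $P\bar H_{\rm s}=-2F$ degree by degree, starting at $j=1$.

The power of $\log r$ stays bounded. It rises only when $j=\ell$, and the new coefficient is then a polynomial in $y$. At later degrees this top power is sourced only by polynomials, and $\Delta_y$ maps polynomials onto polynomials. Borel's lemma now gives $H_{\rm s}\in r\mathcal F$ such that $P\bar H_{\rm s}+2F$ vanishes to infinite order on $\mathcal W$.

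Taking the divergence of (4.6), we find that $(\Box+\text{const})V$ also vanishes there to infinite order. Suppose the terms of $V$ of degree below $j\ge0$ are polynomials in $y$. The term of degree $j$ then differs from a polynomial by a function that is harmonic for $y\ne0$. Its singularity is at most logarithmic, and hence removable because $n\ge1$. So this term is a polynomial too.

By induction, $V$ is smooth. Equation (4.6) then shows that $F-\bar LH_{\rm s}$ is smooth, and it is conserved by continuity. The quoted result provides $H_{\rm r}$. ∎

## 5 Complete corrected black brane geometry

### 5.1 First order, off shell

At each point, $\mathcal B$ is a surjective linear function of the first-derivative data. Choose an equivariant right inverse, and let $\mathsf e(b)$ be $\mathsf E_1$ evaluated on the data that it assigns to $b$.

By Lemma 2, the fluxes of $\mathsf e(\mathcal B)-\mathsf E_1$ vanish. Proposition 4 gives $h_1[\Phi]=\tilde O(\rho^{1-n})$ with $Lh_1=\mathsf e(\mathcal B)-\mathsf E_1$. Define

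$$
G[\Phi]=G_0[\Phi]+\epsilon h_1[\Phi].
$$

For every $\psi\in r^2\zeta^n\mathcal F$, equations (2.4) and (3.2) give

$$
\mathcal E(G[\Phi]+\psi)=r^2E(\hat g)+\epsilon\rho^2\,\mathsf e(\mathcal B[\Phi])+r^2\zeta^n\,\mathcal R[\Phi,\psi],\tag{5.1}
$$

where $\mathcal R\in\mathcal F$ depends smoothly on its arguments. This identity holds off shell. We may therefore let $\Phi$ depend on $\epsilon$ and Taylor expand.

### 5.2 Induction

Put $\mathcal I_k=r^k\zeta^{\max(k,n)}\mathcal F$. Suppose that

$$
g=G[\Phi]+\psi,\qquad\psi\in r^2\zeta^n\mathcal F,\qquad\mathcal E(g)\in\mathcal I_k.\tag{5.2}
$$

Suppose also that $\Phi=\Phi_0+\tilde O(\epsilon)$, and that $\hat g=\bar g+\tilde O(\epsilon^n)$ before the pull-back. Steps 1–3 below improve the error to $r\mathcal I_k$, and step 4 improves it to $\mathcal I_{k+1}$.

By (1.1) and (5.1), $\mathcal E(G[\Phi_0])\in r\mathcal I_1$. The induction thus starts at step 4 with $k=1$.

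The work at each order is done on a slab $|t|<T_k$, where $T_k\le T+1$ decreases to $T$. Such a slab is globally hyperbolic. Corrections are cut off near its ends, which is harmless because (5.2) is a local condition.

For $k\ge2$, write

$$
\mathcal E(g)\in\epsilon^k\rho^2\mathsf E_k+r\mathcal I_k.
$$

Here $\mathsf E_k=\tilde O(\rho^{m-2})$ is conserved, and $m=\min(k-n,0)$.

**Step 1: spin.** We first remove $Q_{ij}(\mathsf E_k)$.

For $k=2$ it already vanishes. Any corrections made in step 4 at $k=1$ contribute terms of the form $Lh$ and $\mathsf e(b)$, which have no such flux. The rest is a covariant two-derivative expression in $\Phi_0$, antisymmetric in two normal indices. It must be built from the background Riemann tensor or from two extrinsic curvatures, contracted with $\gamma^{ab}$, $u^a$ and $\delta^{ij}$. The only such expression that does not vanish identically is

$$
\gamma^{ab}K_{ab}{}^{[i}K_{cd}{}^{j]}u^cu^d.
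$$

It vanishes on shell, since $\gamma^{ab}K_{ab}{}^i=n\,u^au^bK_{ab}{}^i$.

For $k\ge3$, add $\epsilon^{k-1}h_S$ to $\psi$. Here $S_{ij}(\sigma)$ is a field on $\mathcal W$, and $h_S$ is built from the current data $\Phi$. Since $Lh_S=0$, the error changes by an element of $r^k\zeta^{k+n}\mathcal F\subset\mathcal I_k$.

The change in $\mathsf E_k$ is linear in $S$ and its first derivatives. By symmetry, the new flux is

$$
Q_{ij}(\mathsf E_k)+c_2\,u^aD_aS_{ij}+c_3(\sigma)\,S_{ij}.\tag{5.3}
$$

The constant $c_2$ is nonzero. To see this, let $S$ depend on $v$ in the type II equation. Its radial component is then proportional to $\partial_v(\rho^{n+3}\partial_\rho a_v)=-(n+2)\partial_vS$.

Setting (5.3) to zero is therefore a transport equation along $u$. We solve it and update $\mathsf E_k$.

**Step 2: fluid and embedding.** Change $(X,r_0,u)$ by $\epsilon^{k-1}\delta\Phi$.

Since $E(\hat g)=\tilde O(\epsilon^n)$, the first and last terms of (5.1) change by elements of $r^2\zeta^n\epsilon^{k-1}\mathcal F\subset r\mathcal I_k$. The middle term adds $\mathsf e(\mathcal B'\delta\Phi)$ to $\mathsf E_k$. This leaves $Q_{ij}=0$, and it cancels the other fluxes exactly when

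$$
8\pi G\,\mathcal B'\,\delta\Phi=(Q_a,Q_i)(\mathsf E_k).\tag{5.4}
$$

Lemma 3 solves this equation.

**Step 3: near zone.** All the fluxes now vanish. Proposition 4 gives $h_k=\tilde O(\rho^m)$ with $Lh_k=-\mathsf E_k$. Add $\epsilon^kh_k\in\mathcal I_k\subset r^2\zeta^n\mathcal F$ to $\psi$. By (2.4), the error is now in $r\mathcal I_k$.

**Step 4: far zone.** If $k<n$, then $r\mathcal I_k=\mathcal I_{k+1}$ and there is nothing to do. If $k\ge n$, then $r\mathcal I_k=\epsilon^kr\mathcal F$, so

$$
\mathcal E(g)\in\epsilon^kr^2F+\epsilon^{k+1}\mathcal F,
$$

with $F\in r^{-1}\mathcal F$ conserved and independent of $\epsilon$. Apply Proposition 5 to $-F$. Add $\epsilon^kH_{\rm s}$ to $\psi$, and add $\epsilon^kH_{\rm r}$ to $\hat g$.

The accompanying change of Fermi coordinates adds a pure gauge term, which $\bar L$ annihilates. Equations (2.5) and (5.1) show that the error is now in $\epsilon^{k+1}\mathcal F=\mathcal I_{k+1}$. This closes the induction.

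For $k\ge n$ we obtain $E(g)\in\epsilon^kr^{-2}\mathcal F$. Each derivative costs at most a factor $1/r\le1/(c\epsilon)$, so taking $k\ge\max(n,2J+3)$ proves part 1 of the theorem. Part 2 follows from (5.2) and from $\hat g=\bar g+\tilde O(\epsilon^n)$.

Equations (5.3) and (5.4) are the effective equations at order $k$. They have $D+\binom{n+2}{2}$ components in total. For $k\le n$ their sources are local expressions in the lower-order fields. The nonlocal self-force enters through $H_{\rm r}$, and first affects the motion at relative order $\epsilon^n$.

## 6 Horizon regularity

Every near-zone coefficient is smooth for $\rho\ge c$, and this region contains $\rho=r_0$. It remains to locate the horizon, which we do as in [18].

The condition for the surface $\rho=\rho_H(\sigma,y/r)$ to be null is

$$
1-\frac{r_0^n}{\rho_H^n}+\frac{|\hat\nabla\rho_H|^2}{\rho_H^2}+\tilde O(\epsilon)=0.
$$

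The last term contains the metric corrections and all worldvolume derivatives of $\rho_H$.

Insert $\rho_H=r_0+\sum_{j\ge1}\epsilon^j\rho_j$, allowing polynomials in $\log\epsilon$. At order $\epsilon^j$ the equation sets $n\rho_j/r_0$ equal to a smooth expression in lower-order terms. Each $\rho_j$ is therefore uniquely determined and smooth. Truncating the series proves part 3 and completes the proof of the theorem. ∎

## 7 Damping of elastic waves and transverse spin

We now compute the leading dissipation caused by time-dependent bending, a problem raised in [7]. This is a separate calculation in linear perturbation theory, using the standard horizon flux formula. The theorem does not depend on it. In this section $r_0$ is the physical thickness.

Displace a static brane by a small amount $X(t,z)$ in one transverse direction, whose direction cosine is $\cos\theta$. Then $K_{ab}=\partial_a\partial_bX$.

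In the first-order solution of [2], the generators and the surface gravity are uncorrected. The horizon metric has no mixed $\alpha I$ components, and near the horizon

$$
g_{\alpha\beta}\simeq\delta_{\alpha\beta}-AK_{\alpha\beta}\cos\theta,\qquad g_{v\alpha}\simeq-(n+1)A\,\frac{r-r_0}{r_0}\,K_{t\alpha}\cos\theta,
$$

where

$$
A=2r_0\,\frac{\Gamma(1+1/n)^2}{\Gamma(1+2/n)}.
$$

These data fix the deformation rate $\Theta$ of the generators at the next order. We find its components in turn.

- **Worldvolume components.** These are $\Theta_{\alpha\beta}=-\frac12A\dot K_{\alpha\beta}\cos\theta$.
- **Sphere components.** For a dipole they are pure trace. The linearized Raychaudhuri equation makes the expansion vanish, so $\Theta^I{}_I=-\Theta^\alpha{}_\alpha$.
- **Mixed components.** At this order the Damour–Navier–Stokes equation [19] reads $\dot\varpi_\alpha+\nabla^I\Theta_{\alpha I}=0$, with $\varpi_\alpha=-\frac12\partial_rg_{v\alpha}$. It gives $\Theta_{\alpha I}=\frac12Ar_0\dot K_{t\alpha}\hat\nabla_I\cos\theta$.

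The power absorbed per unit brane volume is $\mathcal P=\frac1{8\pi G}\oint|\Theta|^2$ [20]. The averages of $\cos^2\theta$ and $\sin^2\theta$ over the sphere are $1/(n+2)$ and $(n+1)/(n+2)$. Writing $\varepsilon=T^{tt}$ for the energy density, we obtain

$$
\mathcal P=\frac{\varepsilon r_0A^2}{2(n+1)(n+2)}\left[\dot K_{\alpha\beta}\dot K^{\alpha\beta}+2(n+1)\dot K_{t\alpha}\dot K_t{}^\alpha+\frac{(\dot K^\alpha{}_\alpha)^2}{n+1}\right].\tag{7.1}
$$

For $X=a\cos(qz-\omega t)$, equation (1.1) gives $\omega^2=q^2/(n+1)$. The mean energy density of the wave is $\frac12\varepsilon a^2\omega^2$. Since $|\omega|<|q|$, its far field is evanescent and carries no energy away.

The bracket in (7.1) averages to $\frac{3n+4}{2(n+1)}a^2\omega^2q^4$. Energy balance then gives, to leading order in $qr_0$,

$$
\mathrm{Im}\,\omega=-\frac{3n+4}{(n+1)^2(n+2)}\,\frac{\Gamma(1+1/n)^4}{\Gamma(1+2/n)^2}\;r_0^3q^4.\tag{7.2}
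$$

Tanabe [21] found damping of order $1/n^2$ in the large-$D$ expansion. Equation (7.2) has this scaling and holds at finite $n$.

Its large-$n$ coefficient can be checked against the leading membrane equation of [22]. Put $s=-i\omega r_0$ and $\hat q^2=q^2r_0^2/n$. Let $\delta r$ be the dipole amplitude of the radius, and let $b_1,b_2$ be the angular and longitudinal velocity potentials. The linearized equations are

$$
s\,\delta r=b_1+\hat q^2b_2,\qquad sb_1=-\hat q^2(b_1+b_2+\delta r),\qquad sb_2=-b_1-(1+2\hat q^2)b_2-\hat q^2\delta r.
$$

They give $(s+\hat q^2)^3+s(s+\hat q^2)+\hat q^2=0$. The elastic roots are

$$
s=\pm i\hat q\left(1-\tfrac32\hat q^2\right)-3\hat q^4+\dots,
$$

in agreement with (7.2).

A circularly polarized wave has azimuthal number one in the plane of polarization. The horizon therefore absorbs transverse angular momentum at the rate $\mathcal P/\omega$. This rate is of order $\epsilon^{n+3}$, the same order as the angular momentum carried by $\epsilon^2h_S$. A brane without spin thus acquires it at $k=3$, the first order allowed by step 1. The spin equation (5.3) cannot in general be dropped.

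## 8 Discussion

The Einstein equations obstruct the derivative expansion of a neutral black brane only through the balance of energy, momentum and transverse angular momentum. The resulting equations can always be solved, and the geometry is regular at every order. The result has the following limits.

**Exact solutions.** We have constructed asymptotic expansions. We have not proved that they converge, or that they lie close to exact solutions. The Gregory–Laflamme instability amplifies errors on times of order $\epsilon$, so the latter would require tuning the unstable modes.

**Radiation conditions.** The regular field $H_{\rm r}$ is determined only up to smooth source-free waves, and the induction works for any choice. We have not imposed conditions at infinity.

**Other branes.** Blackfold boundaries, where $r_0$ vanishes, are not covered. Branes with charge, or with transverse spin at leading order, would need their own versions of Proposition 4 and Lemma 3.

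## Appendix A: The radial equations

For the perturbations with $\ell\ge1$ in section 4.1, $\delta R_{AB}$ equals its spherically symmetric value plus $\lambda h_{AB}Y/2\rho^2$. The spherically symmetric value is the variation of

$$
{}^{(2)}R_{AB}-\frac{N}{\varrho}\nabla_A\nabla_B\varrho,\qquad\varrho=\rho\left(1+\tfrac12C\right).
$$

Its ${}^\rho{}_v$ component vanishes for stationary fields, which gives the first equation in (4.2). The second is the traceless angular equation of [16]. The $\rho\rho$ component is

$$
2\,\delta R_{\rho\rho}=\left[-f''U-\frac N\rho\big((\rho C)''-\tau'+f'U\big)+\frac\lambda{\rho^2}U\right]Y.
$$

Using $f''+Nf'/\rho=0$ and $\tau=-(n-1)C$, we obtain $\Sigma_3$.

When $w=0$, the perturbation is static for $\rho>1$. In Schwarzschild coordinates it reads

$$
h=Y\left(fH_0\,dt^2+\frac{H_2}{f}\,d\rho^2+\rho^2C\,d\Omega^2\right),
$$

with $2H_0=fU+(n-1)C$ and $2H_2=fU-(n-1)C$. The Codazzi and Gauss equations on surfaces of constant $\rho$ give

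$$
2\,\delta R_{\rho I}=\left[H_0'+\frac{f'}{2f}(H_0+H_2)+\frac{nH_2-H_0}{\rho}-nC'\right]\hat\nabla_IY,
$$

$$
2\rho^2\delta G^\rho{}_\rho=\left[nN\left(\tfrac12\phi+f\right)\vartheta C-Nf\vartheta H_0-nNH_2+n(N-\lambda)C+\lambda H_0\right]Y.
$$

Substituting $NC=fU-Z$ and $\vartheta f=n\phi$ yields $\Sigma_1$ and $\Sigma_2$. The coefficients are analytic in $\rho$, so these expressions hold through the horizon in ingoing coordinates.

## Appendix B: Solvability of the linearized blackfold equations

We prove Lemma 3 on an interval $[t_0,t_1]$. The flow of $u$ identifies the compact sections of $\mathcal W$ with one another.

**Principal symbol.** Let $\xi_a$ be a covector, with $\omega=u\cdot\xi$ and with $\xi_\perp$ its part orthogonal to $u$. The fluid equations have principal determinant proportional to

$$
\omega^{p-1}\left(\omega^2+\frac{|\xi_\perp|^2}{n+1}\right).
$$

The root $\omega=0$ has $p-1$ independent shear eigenvectors. The other factor is elliptic and has two simple, non-real roots.

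The normal displacement obeys a wave equation with principal part $T^{ab}D_aD_b$, which is hyperbolic with respect to $t$. The couplings involve the undifferentiated fluid variables and at most first derivatives of the displacement.

Reducing the wave equation to first order, we get

$$
\partial_tU=\mathsf A(t)U+F,
$$

where $\mathsf A$ is a first-order pseudodifferential operator on a closed manifold. Its principal symbol is diagonalizable, with smooth projectors. One eigenvalue has positive real part, one has negative real part, and the others are imaginary.

**Diagonal system.** Quantize the projectors as $\Pi_j$, with $\sum_j\Pi_j=1$, and the eigenvalues as $\Lambda_j$. The operators

$$
R_j=\dot\Pi_j+\Pi_j\Lambda_j-\mathsf A\Pi_j
$$

have order zero. The sum $U=\sum_j\Pi_jW_j$ solves our equation provided

$$
(\partial_t-\Lambda_j)W_j+\sum_iR_iW_i=F\quad\text{for all }j.\tag{B.1}
$$

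Let $W_+$ be the component whose eigenvalue has positive real part, and let $W_-$ collect the others. Impose $W_-(t_0)=a$ and $W_+(t_1)=0$.

The forward problem for $W_-$ is well posed in every Sobolev space. The backward problem for $W_+$ is parabolic and gains one derivative. Eliminating $W_-$ therefore gives a Fredholm equation for $W_+$. Its solutions are smooth when $F$ and $a$ are smooth.

The solvability conditions are

$$
\int\sum_j\langle F,Z_j\rangle\,dt+\langle a,Z_-(t_0)\rangle=0.\tag{B.2}
$$

Here $Z$ ranges over the finite-dimensional space of solutions of the adjoint system with $Z_+(t_0)=0$ and $Z_-(t_1)=0$. These solutions are smooth by the same argument.

If the map $Z\mapsto Z_-(t_0)$ is injective, a smooth $a$ can be chosen to satisfy (B.2). It thus suffices to show that $Z(t_0)=0$ implies $Z=0$.

**Uniqueness.** We use Calderón's argument [23]. Up to terms of order zero, each diagonal block of the adjoint system is $\partial_t-\mathsf S-\mathsf N$. Here $\mathsf N$ is skew-adjoint, and $\mathsf S$ is self-adjoint and either elliptic or zero.

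Let $\varphi=\frac\kappa2(t_0+\delta-t)^2$. Take $z$ vanishing at both ends of $[t_0,t_0+\delta]$, and set $w=e^\varphi z$. Integration by parts gives

$$
\|e^\varphi(\partial_t-\mathsf S-\mathsf N)z\|^2\ge\|(\mathsf S+\dot\varphi)w\|^2+\kappa\|w\|^2+\big\langle(\dot{\mathsf S}+[\mathsf S,\mathsf N])w,w\big\rangle.
$$

By ellipticity, the last term is bounded in modulus by

$$
C\|w\|\big(\|(\mathsf S+\dot\varphi)w\|+(1+\kappa\delta)\|w\|\big).
$$

It vanishes if $\mathsf S=0$. For small $\delta$ and large $\kappa$, the right side of the inequality is therefore at least $\frac\kappa2\|w\|^2$. This absorbs all couplings of order zero.

Apply the estimate to $Z$ multiplied by a cutoff that equals one up to $t_0+2\delta/3$. Letting $\kappa\to\infty$ gives $Z=0$ up to $t_0+\delta/2$. Finitely many repetitions cover the interval. ∎
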